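\documentclass[final, leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Kato}{\mathcal K}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Dispersive Estimates without Wiener Inversion]{Schr\"odinger Dispersive
Estimates for Scaling-Critical Potentials without Wiener Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beceanu--Goldberg dispersive estimate for
$H=-\Delta+V$ in $\R^3$, where $V$ is a limit of bounded compactly supported
functions in the global Kato norm and $H$ has no eigenvalue or resonance in
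$[0,\infty)$. No form of Wiener's inversion theorem is used. The perturbed
resolvent is a Lipschitz function of the frequency in the $L^1\to L^\infty$
norm, and this reduces the required $L^1$ bound to Plancherel's identity and
one geometric series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A free Schr\"odinger wave in $\R^3$ spreads out while conserving its $L^2$
norm. The Gaussian form of the propagator gives the rate:
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_\infty\le(4\pi|t|)^{-\frac32}\|f\|_1 .
\end{equation}
One would like to know for which potentials the evolution generated by
$H=-\Delta+V$ decays at the same rate. The answer cannot change when $V(x)$ is
replaced by $r^2V(rx)$, so it is natural to measure $V$ in a norm with this
invariance, such as the global Kato norm
\[
\|V\|_\Kato=\sup_{y\in\R^3}\int_{\R^3}\frac{|V(x)|}{|x-y|}\,dx .
\]
Write $\Kato$ for the space where this norm is finite, and $\Kato_0$ for the
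closure in $\Kato$ of the bounded functions with compact support.

There are two spectral obstructions to decay. Eigenfunctions do not disperse,
and have to be discarded by means of the projection $P_{pp}(H)$ onto their
closed span. Resonances are excluded by hypothesis. As in \cite{BG12}, a
resonance at the energy $\tau\ge0$ is a solution $\psi\notin L^2$ of
$\psi+(-\Delta-\tau\pm i0)^{-1}V\psi=0$ such that $\la x\ra^{-s}\psi\in L^2$
for all $s>\frac12$, where $\la x\ra=1+|x|$. Our purpose is to give a simpler
proof of the following result.

\begin{theorem}[Beceanu--Goldberg \cite{BG12}]\label{thm:main}
Suppose that $V\in\Kato_0$ is real-valued and that $H=-\Delta+V$ has neither
eigenvalues nor resonances in $[0,\infty)$. Then $P_{pp}(H)$ has finite rank,
and for all $t\ne0$
\begin{equation}\label{eq:main}
\big\|e^{-itH}(I-P_{pp}(H))f\big\|_\infty\les|t|^{-\frac32}\|f\|_1 .
\end{equation}
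\end{theorem}

As usual, \eqref{eq:main} is proved for $f\in L^1\cap L^2$, and the operator
is then extended to $L^1$ by continuity.

Estimates of this type go back to Journ\'e, Soffer and Sogge \cite{JSS}. Their
hypotheses were weakened by Yajima \cite{Ya}, by Goldberg and Schlag
\cite{GS}, and by Goldberg, who treated first $V\in L^1\cap L^{3/2+\eps}$
\cite{Go1} and then $V\in L^{3/2-\eps}\cap L^{3/2+\eps}$ \cite{Go2}.
Rodnianski and Schlag \cite{RS} reached the critical scaling for small
potentials by summing the Born series. For large potentials, \cite{BG12}
introduces a convolution algebra of operator-valued functions and proves a
Wiener inversion theorem in it, extending one due to Beceanu \cite{Be}. That
proof joins a high-frequency Neumann series to a family of local ones by a
partition of unity. Its two hypotheses, locality and translation continuity,
are then checked for the potential at hand. As far as we know, later treatments
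of large scaling-critical potentials, such as \cite{Go3,BG14,BG22,EGG}, all
follow this route.

The apparent need for Wiener's theorem comes from a lack of smoothness. Let
$G(\lambda)$ be the free resolvent at the energy $\lambda^2$. The task is to
bound in $L^1$ the Fourier transform in $\lambda$ of
$A(\lambda)=(I+VG(\lambda))^{-1}$, and for $V\in\Kato_0$ this function is in
general only continuous. However, the perturbed resolvent
$R(\lambda)=G(\lambda)A(\lambda)$ is Lipschitz in the $L^1\to L^\infty$ norm,
however slowly $V$ decays. If $V_1$ is a bounded compactly supported
approximation of $V$, then
\begin{equation}\label{eq:idea}
A=(I-E)^{-1}\big[I-VG+V_1GV_1R\big],\qquad E=(VG)^2-(V_1G)^2 .
\end{equation}
The operator $E$ is small, so the first factor is a convergent geometric
series. Inside the bracket the only unknown quantity is $R$, and it is
multiplied by the compactly supported $V_1$. That term and its derivative are
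$O(\la\lambda\ra^{-1})$, so its Fourier transform is integrable by Plancherel's
identity. This is all that replaces the inversion theorem and the verification
of its hypotheses. No partition of the frequency axis is needed.

Several ingredients are borrowed. The reduction of \eqref{eq:main} to an $L^1$
bound, with its formula for $R'(\lambda)$, follows \cite{Go2,BG12}, and the
estimate on each Born term is that of \cite{RS}. Comparing $(VG)^2$ with
$(V_1G)^2$ to bound $A(\lambda)$ at high energy is a device from \cite{DP} and
\cite{Go1}. Differentiability in $\lambda$ is also central to \cite{GS,Go1},
where it is available because $V$ itself is integrable. The combination of a
smooth approximation, a geometric series and the embedding of $H^1(\R)$ in the
Wiener algebra recalls Newman's proof of the scalar $1/f$ theorem \cite{Ne}.
What we believe is new is the use of \eqref{eq:idea} together with the
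Lipschitz bound for the \emph{perturbed} resolvent.

Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from two statements
about $A(\lambda)$. The first collects standard properties of the resolvent
and is proved in full in Section~\ref{sec:parametrix}. The second is the $L^1$
bound, proved in Section~\ref{sec:goal}. Only textbook results are quoted.

\section{Reduction to Resolvent Estimates}\label{sec:reduction}

We use the bilinear pairing $\la f,g\ra=\int fg\,dx$. For $\im\lambda\ge0$ put
\[
G(\lambda)u(x)=\int_{\R^3}\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}\,u(y)\,dy,
\qquad T(\lambda)=VG(\lambda).
\]
Thus $G(\lambda)=(-\Delta-\lambda^2)^{-1}$ when $\im\lambda>0$, and
$G(\pm\sqrt\tau)=(-\Delta-\tau\mp i0)^{-1}$ when $\tau\ge0$. The following
bounds are read off from the kernel, for any $U\in\Kato$ and $s>\frac12$:
\begin{gather}
\|G(\lambda)u\|_\infty\le\tfrac1{4\pi}\|u\|_\Kato,\qquad
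\|UG(\lambda)\|_{L^1\to L^1},\ \|UG(\lambda)\|_{\Kato\to\Kato}
 \le\tfrac1{4\pi}\|U\|_\Kato, \label{eq:schur}\\
\|[G(\lambda)-G(\mu)]u\|_\infty\le\tfrac1{4\pi}|\lambda-\mu|\,\|u\|_1,
 \label{eq:Glip}\\
\|\la x\ra^{-s}G(\lambda)u\|_2\le C_s\|u\|_1. \label{eq:weighted}
\end{gather}
For \eqref{eq:Glip} use $|e^{i\lambda r}-e^{i\mu r}|\le r|\lambda-\mu|$. For
\eqref{eq:weighted} use Minkowski's inequality and
$\sup_y\int\la x\ra^{-2s}|x-y|^{-2}dx<\infty$. Schur's test with the weight
$|U|^{1/2}$ bounds $|U|^{1/2}G(0)|U|^{1/2}$ on $L^2$ by $\|U\|_\Kato/4\pi$,
which is to say
\begin{equation}\label{eq:hardy}
\int_{\R^3}|U||\phi|^2\,dx\le\tfrac1{4\pi}\|U\|_\Kato\|\nabla\phi\|_2^2,
\qquad\phi\in H^1(\R^3).
\end{equation}

Take a real, bounded, compactly supported $V_0$ with
$\|V-V_0\|_\Kato\le2\pi$. By \eqref{eq:hardy}, $V$ is form-bounded with respect
to $-\Delta$ with relative bound at most $\frac12$. The form sum $H$ is
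therefore self-adjoint \cite[Theorem~X.17]{ReSi}, with
$\dom H=\{\psi\in H^1:-\Delta\psi+V\psi\in L^2\}$, and
$H\ge-\frac12\Delta+V_0$. For a bounded compactly supported potential the
negative spectral subspace has finite dimension, by the Birman--Schwinger bound
\cite[Theorem~XIII.10]{ReSi}. The min-max principle passes this property on to
$H$. Since there are no eigenvalues in $[0,\infty)$, it follows that
$P_{pp}(H)=\mathbf 1_{(-\infty,0)}(H)$ has finite rank, and that
\[
P:=I-P_{pp}(H)=\mathbf 1_{(0,\infty)}(H).
\]

Let $\Omega$ be the set of $\lambda$ with $\im\lambda\ge0$ for which
$I+T(\lambda)$ is invertible on $L^1(\R^3)$. On this set define
\[
A(\lambda)=(I+T(\lambda))^{-1},\qquad R(\lambda)=G(\lambda)A(\lambda).
\]

\begin{proposition}\label{prop:resolvent}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold for
$f,g\in C_c^\infty(\R^3)$.
\begin{enumerate}
\item[(a)] $\Omega$ is open in the closed upper half-plane and contains $\R$.
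The function $A$ is norm continuous on $\Omega$, and
$N:=\sup_{\lambda\in\R}\|A(\lambda)\|_{L^1\to L^1}<\infty$.
\item[(b)] $R(\lambda)f=(H-\lambda^2)^{-1}f$ if $\lambda\in\Omega$ and
$\lambda^2\notin\R$.
\item[(c)] $R(\lambda)f\in L^\infty$, and for $\lambda,\mu\in\Omega$
\begin{equation}\label{eq:difference}
\big\la[R(\lambda)-R(\mu)]f,\,g\big\ra
=\big\la[G(\lambda)-G(\mu)]A(\lambda)f,\,A(\mu)g\big\ra .
\end{equation}
\end{enumerate}
\end{proposition}

For $h\in L^1(\R\times\R^3)$ write
$\hat h(\lambda)=\int_\R e^{i\lambda\rho}h(\rho,\cdot)\,d\rho\in L^1(\R^3)$.
Let $Y$ be the Banach space of all such functions of $\lambda\in\R$, with the
norm $\|\hat h\|_Y=\|h\|_{L^1(\R\times\R^3)}$. The main estimate is the
following.

\begin{theorem}\label{thm:goal}
Under the hypotheses of Theorem~\ref{thm:main} there is $M<\infty$ such that
\[
\big\|e^{-\eps\lambda^2}A(\lambda)f\big\|_Y\le M\|f\|_1
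\qquad\text{for all }\eps>0\text{ and }f\in C_c^\infty(\R^3).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $f,g\in C_c^\infty$ and let $\Phi(\lambda)=\la R(\lambda)f,g\ra$. By
\eqref{eq:difference}, \eqref{eq:Glip} and part (a), $\Phi$ is continuous on
$\Omega$. By dominated convergence it has on $\R$ the bounded continuous
derivative
\begin{equation}\label{eq:derivative}
\Phi'(\lambda)=\frac i{4\pi}\iint e^{i\lambda|x-y|}\,
[A(\lambda)f](y)\,[A(\lambda)g](x)\,dx\,dy .
\end{equation}
In view of part (b), Stone's formula shows that the spectral measure
associated with $H$, $f$ and $g$ has the density
$(2\pi i)^{-1}[\Phi(\sqrt\tau)-\Phi(-\sqrt\tau)]$ on $\tau>0$. Let
$z=3\eps+it$ with $\eps>0$. Substituting $\tau=\lambda^2$ and integrating by
parts,
\[
\la e^{-zH}Pf,g\ra
=\frac1{\pi i}\int_\R e^{-z\lambda^2}\lambda\,\Phi(\lambda)\,d\lambda
=\frac1{2\pi iz}\int_\R e^{-z\lambda^2}\Phi'(\lambda)\,d\lambda .
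\]
Use Theorem~\ref{thm:goal} to write $e^{-\eps\lambda^2}A(\lambda)f=\hat
h(\lambda)$ and $e^{-\eps\lambda^2}A(\lambda)g=\hat k(\lambda)$. By
\eqref{eq:derivative} and Fubini's theorem, the last integral equals
\[
\frac i{4\pi}\int
\Big[\int_\R e^{-(\eps+it)\lambda^2+i\lambda(\rho+\sigma+|x-y|)}\,d\lambda\Big]
h(\rho,y)\,k(\sigma,x)\,d\rho\,d\sigma\,dx\,dy .
\]
The Gaussian integral in brackets has modulus at most $(\pi/|t|)^{1/2}$. Hence
\[
|\la e^{-zH}Pf,g\ra|\le M^2(4\pi|t|)^{-\frac32}\|f\|_1\|g\|_1 .
\]
Now let $\eps\to0$. Duality and the density of $C_c^\infty$ in $L^1\cap L^2$
give \eqref{eq:main}.
\end{proof}

\section{A Parametrix for the Resolvent}\label{sec:parametrix}

Fix once and for all a bounded function $V_1$, supported in a ball $B$, so
close to $V$ that
\begin{equation}\label{eq:choice}
(4\pi)^{-2}\big(\|V\|_\Kato+\|V_1\|_\Kato\big)\|V-V_1\|_\Kato\le\tfrac12 .
\end{equation}
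Implicit constants below depend only on $\|V\|_\Kato$ and $V_1$. Set
\[
T_1(\lambda)=V_1G(\lambda),\qquad E=T^2-T_1^2=T(T-T_1)+(T-T_1)T_1 .
\]
By \eqref{eq:schur} and \eqref{eq:choice}, $E(\lambda)$ has norm at most
$\frac12$ on $L^1$ and on $\Kato$, whenever $\im\lambda\ge0$. Suppose that
$u\in L^1$ and $(I+T)u=f$. Applying $I-T$ gives $(I-E)u=(I-T)f+T_1^2u$, and so
\begin{equation}\label{eq:parametrix}
u=\sum_{j=0}^\infty E^j\big[(I-T)f+T_1^2u\big].
\end{equation}
This is \eqref{eq:idea}. We shall use it three times: in $\Kato$ for
regularity, in $L^1$ for the uniform bound on $A$, and in $Y$ for
Theorem~\ref{thm:goal}.

Regard $L^2(B)$ as the functions in $L^2(\R^3)$ that vanish outside $B$. It
embeds in $L^1\cap\Kato$ by the Cauchy--Schwarz inequality, and
\eqref{eq:weighted} gives
\begin{equation}\label{eq:T1}
\|T_1(\lambda)u\|_{L^2(B)}\les\|u\|_1 .
\end{equation}
On $L^2(B)$ the operator $T_1$ also decays in $\lambda$. This is the compactly
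supported case of the Agmon--H\"ormander estimate \cite{AH}, and here it takes
one integration by parts.

\begin{lemma}\label{lem:decay}
As an operator on $L^2(B)$, $T_1(\lambda)$ is a $C^1$ function of
$\lambda\in\R$, and $\|T_1(\lambda)\|+\|T_1'(\lambda)\|\les\la\lambda\ra^{-1}$.
\end{lemma}

\begin{proof}
Let $d$ be the diameter of $B$. Only the part $|x-y|\le d$ of the kernel of
$G(\lambda)$ plays a role. In polar coordinates, the Fourier transform of this
truncated convolution kernel ($j=0$) and its $\lambda$-derivatives are
\[
\int_0^de^{i\lambda r}(ir)^j\,\frac{\sin(r|\xi|)}{|\xi|}\,dr,\qquad j=0,1,2.
\]
The function $r^j\sin(r|\xi|)/|\xi|$ and its $r$-derivative are bounded on
$[0,d]$, uniformly in $\xi$. Each integral is therefore $O(1)$, and also
$O(|\lambda|^{-1})$ after integrating by parts, uniformly in $\xi$.
Plancherel's identity completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:resolvent}]
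We begin with a remark on regularity. Let $\im\lambda\ge0$, $u\in L^1$ and
$f=(I+T(\lambda))u\in C_c^\infty$, and put $\psi=G(\lambda)u$. By
\eqref{eq:schur} and \eqref{eq:T1} the bracket in \eqref{eq:parametrix} lies in
$\Kato$. Hence
\begin{equation}\label{eq:regular}
u\in L^1\cap\Kato,\qquad\psi\in L^\infty .
\end{equation}
Since $|\la u,\phi\ra|^2\le\|u\|_1\int|u||\phi|^2$, inequality
\eqref{eq:hardy} places $u$ in the Sobolev space $H^{-1}(\R^3)$. In the sense
of distributions $(-\Delta-\lambda^2)\psi=u=f-V\psi$. If $\psi\in L^2$, this
equation forces $\psi\in H^1$, and we conclude that
\begin{equation}\label{eq:link}
\psi\in L^2\quad\Longrightarrow\quad
\psi\in\dom H\ \text{ and }\ (H-\lambda^2)\psi=f .
\end{equation}

(a) Suppose for the moment that $V$ is bounded and supported in a ball $B'$.
Then $T(\lambda)$ is norm continuous on $L^1$ by \eqref{eq:Glip}. The kernel of
$G(\lambda)$ and its gradient are $O_\lambda(|x-y|^{-1}+|x-y|^{-2})$, so
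$G(\lambda)$ maps $L^1$ boundedly into $W^{1,1}(B')$, and $T(\lambda)$ is
compact by Rellich's theorem. By \eqref{eq:schur}, continuity and compactness
persist for all $V\in\Kato_0$. In particular $\Omega$ is relatively open and
$A$ is continuous on it.

Let $\lambda\in\R$ and $(I+T(\lambda))u=0$. Then $\psi=G(\lambda)u$ satisfies
$V\psi=-u$ and $\psi+G(\lambda)V\psi=0$, and it obeys \eqref{eq:weighted}. As
there are no resonances, $\psi\in L^2$. As there are no eigenvalues,
\eqref{eq:link} gives $\psi=0$, and hence $u=0$. The Fredholm alternative now
shows that $\lambda\in\Omega$.

For real $\lambda$, \eqref{eq:T1} and Lemma~\ref{lem:decay} give
$\|T_1^2u\|_1\les\la\lambda\ra^{-1}\|u\|_1$. With $u=A(\lambda)f$, identity
\eqref{eq:parametrix} then yields
$\|u\|_1\les\|f\|_1+\la\lambda\ra^{-1}\|u\|_1$. This bounds $A(\lambda)$ for
large $|\lambda|$, and continuity bounds it on the remaining interval.

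(b) When $\im\lambda>0$ the kernel of $G(\lambda)$ is square integrable. So
$G(\lambda)A(\lambda)f\in L^2$, and \eqref{eq:link} applies.

(c) Let $u=A(\lambda)f$ and $v=A(\mu)g$, so that $f=u+VG(\lambda)u$ and
$g=v+VG(\mu)v$. By \eqref{eq:regular}, $G(\lambda)u$ and $G(\mu)v$ are bounded,
so all integrals below converge absolutely. We have
\begin{align*}
\la R(\lambda)f,g\ra&=\la G(\lambda)u,v\ra+\la G(\lambda)u,VG(\mu)v\ra,\\
\la f,R(\mu)g\ra&=\la G(\mu)u,v\ra+\la G(\lambda)u,VG(\mu)v\ra,
\end{align*}
where the second line uses the symmetry of the kernel of $G(\mu)$. The case
$\lambda=\mu$ shows that $\la f,R(\mu)g\ra=\la R(\mu)f,g\ra$. Subtracting the
two lines then gives \eqref{eq:difference}.
\end{proof}

\section{Proof of Theorem~\ref{thm:goal}}\label{sec:goal}

Fix $f\in C_c^\infty$. From now on $\lambda$ and $\mu$ are real. We first show
that the last term in \eqref{eq:parametrix},
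\[
F(\lambda)=T_1(\lambda)^2A(\lambda)f=T_1(\lambda)\,b(\lambda),
\qquad b(\lambda)=V_1R(\lambda)f,
\]
belongs to $Y$. By \eqref{eq:T1}, $\|b(\lambda)\|_2\les N\|f\|_1$. Taking the
supremum over $\|g\|_1\le1$ in \eqref{eq:difference} and using \eqref{eq:Glip},
we obtain the key bound
\begin{equation}\label{eq:Rlip}
\|[R(\lambda)-R(\mu)]f\|_\infty\le\tfrac1{4\pi}N^2|\lambda-\mu|\,\|f\|_1 .
\end{equation}
Because $V_1\in L^2(B)$, it follows that $b$ is a bounded Lipschitz function
with values in the Hilbert space $L^2(B)$. By Lemma~\ref{lem:decay} and the
product rule, $F$ is locally Lipschitz and
\[
\|F(\lambda)\|_2+\|F'(\lambda)\|_2\les\la\lambda\ra^{-1}(1+N)^2\|f\|_1
\qquad\text{for a.e. }\lambda .
\]
Thus $F\in H^1(\R;L^2(B))$. By Plancherel's identity $F=\hat h$ for some $h$
with $\la\rho\ra h\in L^2(\R\times B)$, and the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:F}
\|F\|_Y=\|h\|_{L^1(\R\times B)}\les\|\la\rho\ra h\|_{L^2(\R\times B)}
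\les(1+N)^2\|f\|_1 .
\end{equation}

It remains to sum the series \eqref{eq:parametrix} in $Y$. For $U\in\Kato$ and
any $\hat h\in Y$, the function $UG(\lambda)\hat h(\lambda)$ is the Fourier
transform of
\[
(\rho,x)\longmapsto U(x)\int_{\R^3}\frac{h(\rho-|x-y|,y)}{4\pi|x-y|}\,dy .
\]
Integrating the absolute value in $\rho$, then $x$, then $y$ shows that $UG$
has norm at most $\|U\|_\Kato/4\pi$ on $Y$. By \eqref{eq:choice}, $E$ has norm
at most $\frac12$ on $Y$.

The function $\chi(\lambda)=e^{-\eps\lambda^2}$ is the Fourier transform of a
probability density, so $\|\chi f\|_Y=\|f\|_1$ and $\|\chi F\|_Y\le\|F\|_Y$.
Multiplying \eqref{eq:parametrix} by $\chi$ gives, for each $\lambda$,
\[
\chi Af=\sum_{j=0}^\infty E^j\big[(I-T)\chi f+\chi F\big].
\]
The series converges in $Y$, and convergence in $Y$ implies convergence in
$L^1(\R^3)$ at every $\lambda$. Therefore $\chi Af\in Y$, and by \eqref{eq:F}
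\[
\|\chi Af\|_Y\le2\Big(1+\frac{\|V\|_\Kato}{4\pi}\Big)\|f\|_1+2\|F\|_Y
\les(1+N)^2\|f\|_1 ,
\]
uniformly in $\eps$. \qed

\begin{remark}
The proof is quantitative. The constant in \eqref{eq:main} is at most
$C(1+N)^4$, where $C$ depends only on $\|V\|_\Kato$ and on the approximation
$V_1$ in \eqref{eq:choice}.
\end{remark}

\begin{remark}
The reality of $V$ is used only to relate $A(\lambda)$ to the self-adjoint
operator $H$. The proof of Theorem~\ref{thm:goal} applies unchanged to any
complex $V\in\Kato_0$ for which $I+VG(\lambda)$ is injective on $L^1$ at every
real $\lambda$. We do not discuss the functional calculus of non-self-adjoint
operators.
\end{remark}

\end{document}
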